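\documentclass[reqno]{amsproc}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Liouville theorems on manifolds]
{A short proof of the Liouville theorems for quasilinear inequalities
with a gradient term on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $m>1$ and $(p,q)\in\mathbb{R}^2$, Sun and Xu found a bound on the
volume growth of a complete noncompact manifold under which every positive
weak solution of $\Delta_m u+u^p|\nabla u|^q\leq0$ is constant. We give a
short proof of all six parts of their theorem, critical logarithmic exponents
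included. It rests on a single estimate, obtained by subtracting a power of
$u$ from the cutoff function and applying H\"older's inequality once.
\end{abstract}

\maketitle

\section{Introduction}

Let $m>1$ and $p,q\in\mathbb{R}$. This note concerns positive solutions of
\begin{equation}\label{equ}
\Delta_m u+u^p|\nabla u|^q\leq0\quad\mbox{on $M$},
\end{equation}
where $M$ is a connected, noncompact, geodesically complete Riemannian
manifold and $\Delta_m u=\operatorname{div}(|\nabla u|^{m-2}\nabla u)$.

We fix a point $o\in M$ and write $\rho(x)$ for the distance from $x$ to $o$.
With $\mu$ the Riemannian measure, put
\[
B_r=\{x\in M:\rho(x)<r\},\qquad V(r)=\mu(B_r).
\]

Sun and Xu \cite{SX} (see also Sun, Xiao and Xu \cite{SXX}) showed that an
upper bound on $V$ alone rules out nonconstant positive solutions. The bound
depends on which of the following regions contains $(p,q)$:
\begin{align*}
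&G_1=\{p\geq0,\ m-1-p<q<m\}, &&G_2=\{q\geq m\},\\
&G_3=\{p<0,\ m-1<q<m\}, &&G_4=\{p<0,\ q=m-1\},\\
&G_5=\{p+q=m-1,\ q\leq m-1\}, &&G_6=\{p+q<m-1,\ q<m-1\}.
\end{align*}
Our purpose is to give a simpler proof of their main result.

\begin{theorem}[{\cite[Theorem 1.1]{SX}}]\label{thm-non}
Every positive solution of \eqref{equ} is constant in each of the following
cases, the bound on $V(r)$ being required for large $r$ only.
\begin{enumerate}
\item[\textbf{(I)}] $(p,q)\in G_1$ and
\begin{equation}\label{vol-1}
V(r)\lesssim r^{\frac{mp+q}{p+q-m+1}}(\ln r)^{\frac{m-1}{p+q-m+1}}.
\end{equation}
\item[\textbf{(II)}] $(p,q)\in G_2$ and
\begin{equation}\label{vol-2}
V(r)\lesssim r^m(\ln r)^{m-1}.
\end{equation}
\item[\textbf{(III)}] $(p,q)\in G_3$ and
\begin{equation}\label{vol-3}
V(r)\lesssim r^{\frac{q}{q-m+1}}(\ln r)^{\frac{m-1}{q-m+1}}.
\end{equation}
\item[\textbf{(IV)}] $(p,q)\in G_4$ and, for some $N>0$,
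\begin{equation}\label{vol-4}
V(r)\lesssim r^N.
\end{equation}
\item[\textbf{(V)}] $(p,q)\in G_5$ and, for some
$0<\kappa<\frac{\min\{m-1,1\}}{2e}$,
\begin{equation}\label{vol-5}
V(r)\lesssim e^{\kappa r}.
\end{equation}
\item[\textbf{(VI)}] $(p,q)\in G_6$ and, for some
$0<\kappa<\frac{m-1-q}{m-1-p-q}$,
\begin{equation}\label{vol-6}
V(r)\lesssim e^{\kappa r\ln r}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Two comments on the scope of this note are in order.
\begin{enumerate}
\item[(i)] As in \cite{SX}, solutions are weak solutions in
$W^{1,m}_{loc}(M)$. Neither $u$ nor $1/u$ is assumed to be locally bounded,
and no regularity theory or Harnack inequality is used.
\item[(ii)] The sharpness of the volume conditions is a separate question,
treated by examples in \cite{SX,QSX}. We do not return to it.
\end{enumerate}
\end{remark}

In $G_4$ and $G_6$ the proof gives more than is stated above. It yields the
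following result of Qin, Sun and Xiao \cite[Theorem 2.9]{QSX}, without the
local bounds on $u$ assumed there.

\begin{corollary}\label{cor}
Let $(p,q)\in G_4\cup G_6$. If
\[
\liminf_{r\to\infty}\frac{\ln V(r)}{r^{m-q}}=0,
\]
then every positive solution of \eqref{equ} is constant.
\end{corollary}

Theorems of this kind go back to Cheng and Yau \cite{CY}, who proved that
positive superharmonic functions are constant when $V(r)\lesssim r^2$.
Holopainen \cite{Holo} obtained an integral test for $m$-superharmonic
functions, which contains part \textbf{(II)}. In $\mathbb{R}^n$, inequality
\eqref{equ} was studied by Mitidieri and Pohozaev \cite{MP} with the test
function method. For $\Delta u+u^p\leq0$ on manifolds, Grigor'yan and
Kondratiev \cite{GK} treated all powers of $\ln r$ below the one in
\eqref{vol-1}, and Grigor'yan and Sun \cite{GS} reached the critical power.
Sun \cite{Sun} extended their result to $\Delta_m$.

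The proof of Theorem \ref{thm-non} in \cite{SX} starts from the test function
$u^{-a}\varphi^b$, where $\varphi$ is a cutoff. An energy term is absorbed by
Young's inequality, and H\"older's inequality is applied to what remains. The
resulting lemma excludes the line $p+q=m-1$, and the proof is divided into
ten cases. Zhao \cite{Zhao} follows the same scheme for a sum of two such
operators.

Recently Qin, Sun and Xiao \cite{QSX} gave another proof, for solutions that
are locally bounded above and away from zero; see also \cite{QS} for $q=0$.
They obtain finer conclusions, among them integral tests in $G_1$ and $G_3$
and the optimal constant in $G_5$, which we do not recover. In $G_1$ they
combine the two tests $u^{-a}\varphi^b$ and $\varphi^b$, two triples of
H\"older exponents, and a recurrence over annuli. Separate arguments handle
$G_2$, $G_5$ and $G_4\cup G_6$.

Here the product $u^{-a}\varphi^b$ is replaced by a difference,
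\begin{equation}\label{test}
\big(\varphi-(u/k)^{\tau}\big)_+^b,\qquad k,\tau>0.
\end{equation}
Points where $(u/k)^\tau$ is steeper than $\varphi$ contribute with a
favorable sign and are discarded. At all other points we have a
\emph{pointwise} bound on $|\nabla u|$, so no energy estimate is needed.
Since \eqref{test} is bounded, we always estimate the same measure
$u^p|\nabla u|^q\,d\mu$, however the exponents vary. The outcome is Lemma
\ref{lem}, which holds on the line $p+q=m-1$ as well as on both sides of it.
A logarithmic cutoff in this lemma leads to \textbf{(I)}--\textbf{(III)}, and
a linear cutoff to \textbf{(IV)}--\textbf{(VI)}.

Several ingredients are borrowed. Testing with the positive part of a
difference is the classical way to prove comparison principles, and
differences between $u$ and a radial function occur in proofs of the weak
maximum principle at infinity \cite{PRS}. The shift of an exponent by
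$1/\ln R$ comes from \cite{GK,GS}, and the plan of showing that the total
mass is first finite and then zero comes from \cite{GS}. Exponents growing
with the radius are used in \cite{SX}, and the scale $r^{m-q}$ appears in
\cite{QSX}. A concave change of unknown that reduces to $p=0$ is used in
\cite{SX} on the line $p+q=m-1$, and is noted for all of $G_3$ in \cite{QSX}.
Our contribution is Lemma \ref{lem} and the derivation of the whole theorem
from it.

\medskip
\emph{\textbf{Notations.} We write $t_+=\max\{t,0\}$ and
\[
\delta=p+q-m+1.
\]
The relation $X\lesssim Y$ means that $X\leq CY$ with $C$ independent of the
parameters being varied, and $X\asymp Y$ means $X\lesssim Y\lesssim X$.}

\section{Nonexistence}

Let $W^{1,m}_c(M)$ consist of the compactly supported elements of
$W^{1,m}_{loc}(M)$. By completeness, it contains every Lipschitz function
that vanishes outside a ball.

\begin{definition}
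A \emph{positive solution} of \eqref{equ} is a function
$u\in W^{1,m}_{loc}(M)$ such that $u>0$ almost everywhere and
\begin{equation}\label{weak}
\int_M\psi\,u^p|\nabla u|^q\,d\mu
\leq\int_M|\nabla u|^{m-2}(\nabla u,\nabla\psi)\,d\mu
\end{equation}
for all bounded nonnegative $\psi\in W^{1,m}_c(M)$.
\end{definition}

Every solution in the sense of \cite{SX}, where unbounded $\psi$ are also
allowed, is a solution in this sense. To a positive solution $u$ we attach
the measure
\[
d\nu=u^p|\nabla u|^q\,\mathbf{1}_{\{\nabla u\neq0\}}\,d\mu .
\]
The left side of \eqref{weak} is at least $\int_M\psi\,d\nu$, whatever value
in $[0,\infty]$ is assigned to $0^q$ for $q\leq0$. In particular, $\nu$ is
finite on balls. As $M$ is connected, $u$ is constant if and only if $\nu=0$.

\begin{lemma}\label{lem}
Let $u$ be a positive solution of \eqref{equ}, and let $b>1$ be such that
\begin{equation}\label{def-sa}
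s:=(m-1)b-q(b-1)>0,\qquad a:=s-p(b-1)>0.
\end{equation}
Let $k,R>0$, and let $\varphi:M\to[0,2]$ be a compactly supported Lipschitz
function with $\varphi=2$ on $B_R$. Put
\[
A=B_R\cap\{u\leq k\},\qquad
Q=b^b\Big(\frac sa\Big)^s k^a\int_M|\nabla\varphi|^{b+s}\,d\mu .
\]
Then
\begin{equation}\label{est-1}
\nu(A)\leq Q
\end{equation}
and
\begin{equation}\label{est-2}
\nu(A)^b\leq Q\,\big(2^b\,\nu(M\setminus B_R)\big)^{b-1}.
\end{equation}
\end{lemma}

\begin{proof}
Set
\[
\tau=\frac as,\qquad w=\big(\varphi-(u/k)^\tau\big)_+,\qquad
h=\tau k^{-\tau}u^{\tau-1}|\nabla u|.
\]
Then $0\leq w\leq2$ on $M$, and $w\geq1$ on $A$. The choice $\psi=w^b$ in
\eqref{weak} gives
\begin{equation}\label{tested}
\int_Mw^b\,d\nu
\leq b\int_Mw^{b-1}|\nabla u|^{m-1}\big(|\nabla\varphi|-h\big)_+\,d\mu .
\end{equation}
To justify this, first replace $u$ by $u+\eta$, $\eta>0$, in the definitions
of $w$ and $h$. Since $t\mapsto\min\{2,((t+\eta)/k)^\tau\}$ is Lipschitz on
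$[0,\infty)$, the function $w^b$ is then admissible, and \eqref{tested}
follows from the chain rule. Now let $\eta\to0$ by dominated convergence: the
two integrands are bounded by $\varphi^b$ and
$2^{b-1}|\nabla u|^{m-1}|\nabla\varphi|$.

The integrand on the right of \eqref{tested} vanishes outside the set
\[
E=\{0<h<|\nabla\varphi|\}\subset M\setminus B_R .
\]
On $E$ we have, by \eqref{def-sa},
\[
\frac{|\nabla u|^{(m-1)b}}{(u^p|\nabla u|^q)^{b-1}}
=u^{a-s}|\nabla u|^s=\tau^{-s}k^ah^s\leq\tau^{-s}k^a|\nabla\varphi|^s .
\]
Hence \eqref{tested} and H\"older's inequality yield
\begin{align*}
\int_Mw^b\,d\nu
&\leq b\int_E\big(w^bu^p|\nabla u|^q\big)^{\frac{b-1}{b}}
\big(\tau^{-s}k^a|\nabla\varphi|^{b+s}\big)^{\frac1b}\,d\mu\\
&\leq Q^{\frac1b}\Big(\int_Ew^b\,d\nu\Big)^{\frac{b-1}{b}} .
\end{align*}
The left side is finite and at least $\nu(A)$. Bounding the last integral by
$\int_Mw^b\,d\nu$ gives \eqref{est-1}, and bounding it by
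$2^b\nu(M\setminus B_R)$ gives \eqref{est-2}.
\end{proof}

\begin{remark}\label{rem}
The only free exponent in Lemma \ref{lem} is $b$. In terms of $b$,
\begin{equation}\label{exponents}
\begin{gathered}
s=m-1+(m-1-q)(b-1),\qquad a=m-1-\delta(b-1),\\
b+s=q+(m-q)b.
\end{gathered}
\end{equation}
We shall use the lemma in two situations. If $p\geq0$ and $\delta>0$, then
$s\geq a$, so \eqref{def-sa} holds for $1<b<1+\frac{m-1}{\delta}$. If
$q\leq m-1$ and $\delta\leq0$, then $s,a\geq m-1$, so \eqref{def-sa} holds
for every $b>1$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm-non} \textbf{(I)}]
We use only $p\geq0$, $\delta>0$ and \eqref{vol-1}; the condition $q<m$ is
not needed. Let $\alpha=\frac{mp+q}{\delta}$ and $\beta=\frac{m-1}{\delta}$
be the exponents in \eqref{vol-1}. For large $R$, apply Lemma \ref{lem} with
\[
\epsilon=\frac1{\ln R},\qquad b=1+\beta-\epsilon,\qquad
\varphi=2\min\{1,(2-\epsilon\ln\rho)_+\}.
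\]
By \eqref{exponents}, $a=\delta\epsilon$ and $b+s=\alpha-(m-q)\epsilon$, and
$b,s$ stay bounded as $R\to\infty$.

The gradient of $\varphi$ vanishes almost everywhere outside
$B_{R^2}\setminus B_R$. On this set $|\nabla\varphi|\leq2\epsilon/\rho$ and
$e\leq\rho^\epsilon\leq e^2$. Cover it by $O(1/\epsilon)$ annuli
$B_{2r}\setminus B_r$ with $R\leq r\leq R^2$. The integral of
$\rho^{-\alpha}$ over each of them is at most
$r^{-\alpha}V(2r)\lesssim\epsilon^{-\beta}$. Therefore
\[
\int_M|\nabla\varphi|^{b+s}\,d\mu
\lesssim\epsilon^{b+s}\int_{B_{R^2}\setminus B_R}\rho^{-\alpha}\,d\mu
\lesssim\epsilon^{b+s-1-\beta}=\epsilon^{s-\epsilon}\lesssim\epsilon^s .
\]
Since $b^b(s/a)^s\lesssim\epsilon^{-s}$, we obtain
\[
Q\leq Ck^{\delta\epsilon},\qquad\mbox{with $C$ independent of $R$ and $k$.}
\]
Letting $R\to\infty$ and then $k\to\infty$ in \eqref{est-1} shows that
$\nu(M)\leq C$. Thus $\nu(M\setminus B_R)\to0$ as $R\to\infty$. Because
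$b-1\to\beta>0$, estimate \eqref{est-2} now gives $\nu(\{u\leq k\})=0$ for
every $k$. So $\nu=0$, and $u$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-non} \textbf{(II)} and \textbf{(III)}]
The function $v=1-e^{-u}$ is positive and belongs to $W^{1,m}_{loc}(M)$.
Replacing $\psi$ by $e^{-(m-1)u}\psi$ in \eqref{weak}, and using
$\nabla u=e^u\nabla v$, we find that
\[
\Delta_mv+(m-1)e^u|\nabla v|^m+u^pe^{(q-m+1)u}|\nabla v|^q\leq0
\]
in the weak sense. The coefficient of $|\nabla v|^m$ is at least $m-1$. In
$G_3$ the coefficient of $|\nabla v|^q$ also has a positive lower bound,
because $p<0<q-m+1$. Hence in both regions there is $c>0$ such that
\[
\Delta_mv+c|\nabla v|^{\bar q}\leq0,\qquad\bar q=\min\{q,m\}>m-1 .
\]
Thus $c^{1/(\bar q-m+1)}v$ is a positive solution of \eqref{equ} with
exponents $(0,\bar q)$. For this pair, \eqref{vol-1} is exactly \eqref{vol-2}
in $G_2$ and \eqref{vol-3} in $G_3$. The preceding proof, which allows
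$\bar q=m$, shows that $v$ is constant. Hence so is $u$.
\end{proof}

In the three remaining regions $q\leq m-1$ and $\delta\leq0$, so every $b>1$
is allowed by Remark \ref{rem}. Suppose that $u$ is a nonconstant positive
solution, and fix $k$ and $R$ with $\nu(A)>0$. Estimate \eqref{est-1} for
$\varphi=\big(2-(\rho-R)_+/L\big)_+$ gives
\begin{equation}\label{fast}
\nu(A)\leq b^b\Big(\frac sa\Big)^sk^a\,\frac{V(R+2L)}{L^{b+s}}
\qquad\mbox{for all $b>1$ and $L>0$.}
\end{equation}
It remains to choose $b$ in terms of $L$.

\begin{proof}[Proof of Theorem \ref{thm-non} \textbf{(IV)} and \textbf{(V)}]
Put $z=b+s$ and $\ell=\min\{m-1,k^\delta\}$. We have $a\geq\ell$ and
$k^a=k^{p+q}k^{-\delta b}\leq k^{p+q}\ell^{-b}$. As $b,s\leq z$, it follows
from \eqref{fast} that
\[
\nu(A)\leq k^{p+q}\Big(\frac{z}{\ell L}\Big)^zV(R+2L).
\]
By \eqref{exponents}, $z$ can be any number greater than $m$. For large $L$
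take $z=\ell L/e$. Then $V(R+2L)\gtrsim e^{\ell L/e}$, that is,
\[
V(r)\gtrsim\exp\Big(\frac{\ell r}{2e}\Big)\qquad\mbox{for large $r$.}
\]
This contradicts \eqref{vol-4}. In $G_5$ we have $\delta=0$, so
$\ell=\min\{m-1,1\}$, and it contradicts \eqref{vol-5}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-non} \textbf{(VI)} and Corollary \ref{cor}]
In $G_4\cup G_6$ we have $\delta<0$, so \eqref{exponents} shows that
$s\lesssim b\asymp a$ for $b>1$. Hence $(s/a)^sk^a\leq C_0^b$ with $C_0$
independent of $b$, and \eqref{fast} gives
\[
\nu(A)\leq\Big(\frac{C_0b}{L^{m-q}}\Big)^bL^{-q}\,V(R+2L).
\]
For large $L$ take $b=L^{m-q}/(eC_0)$. Then
$V(R+2L)\geq\nu(A)L^qe^{b}$, and so
\[
\liminf_{r\to\infty}\frac{\ln V(r)}{r^{m-q}}>0 .
\]
This proves Corollary \ref{cor}. In $G_6$ we have $m-q>1$, so it also
contradicts \eqref{vol-6}, whatever the value of $\kappa$.
\end{proof}

\end{document}
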